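# A two-boson photonic lattice sets the many-boson lifetime under long-range pair loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional array of lossy waveguides reproduces the dissipative dynamics of two bosons on a chain. We prove that, when the pair-loss rate falls off with distance as $r^{-\alpha}$, the same array gives the slowest time scale of the master equation for any number of bosons. On a ring of $L$ sites, every initial state is reduced to at most two bosons within a time of order $L^z$, and this order is attained. The exponent is $z=\alpha$ for $\alpha\le3$ and $z=4-1/(\alpha-2)$ for $\alpha>3$. In the latter regime the many-boson Liouvillian gap equals the slowest decay rate of the array up to a constant factor. The results hold at every fixed loss strength, without a kinetic or strong-loss approximation.

*Introduction.—* Classical light in a square waveguide array can emulate two interacting bosons on a chain [1]. Rai, Lee, Noh and Angelakis [2] added lossy waveguides to this scheme and showed that it captures the antibunching and inhibition of loss known from cold molecules [3]. They also proposed an extended model, in which off-diagonal waveguides produce dissipation between separated particles. Their equivalence between light propagation and the master equation holds for two bosons only.

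Later work has studied the many-body problem with on-site loss through rate equations and kinetic theory [4]. Marché *et al.* [5] solved the on-site two-boson problem and found decay rates of order $L^{-5}$ near total momentum $\pi$. They obtained the same scaling for more particles in the Fermi–Hubbard chain, whose Liouvillian spectrum is exactly solvable [6]. The Bose–Hubbard chain has no such solution. Beyond on-site loss, distance-selective dissipation is known to create long-lived complexes [7]. Despres, Mazza and Schirò [8] studied power-law pair loss at intermediate times, using Bogoliubov theory. To our knowledge, the longest time scale of that model has not been determined, even for two bosons.

Here we determine it for all particle numbers. We first state the results and reduce them to resolvent bounds. We then treat two bosons and extend the argument to any number. Finally, we construct states that attain the bounds and describe their correlations.

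*Waveguide array and many-boson model.—* On a ring of $L$ sites with distance $r_{xy}$, consider

$$
\dot\rho=-i[H,\rho]+\sum_{x,y}\Gamma(r_{xy})\Big(a_xa_y\rho\,a_y^\dagger a_x^\dagger-\tfrac12\{a_y^\dagger a_x^\dagger a_xa_y,\rho\}\Big),\tag{1}
$$

where $H=-\kappa\sum_x(a_x^\dagger a_{x+1}+\mathrm{h.c.})+\frac12\sum_{x,y}U(r_{xy})a_y^\dagger a_x^\dagger a_xa_y$ and $\kappa>0$. We assume

$$
\Gamma(r)\asymp(1+r)^{-\alpha},\qquad |U(r)|\lesssim\Gamma(r),\qquad\alpha>0.\tag{2}
$$

This allows any fixed on-site interaction. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. Unless stated otherwise, the constants depend only on $\alpha$, $\kappa$ and the constants in (2). Initial states contain at most $N_{\max}\ge2$ bosons, and no constant depends on $N_{\max}$.

Between loss events, $N$ bosons evolve under

$$
H_N=H_0+\mathcal U-iV,\qquad H_0=-2\kappa\sum_a\cos k_a,\qquad V=\sum_{a<b}\Gamma(r_{x_ax_b}),
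$$

with $\mathcal U$ the corresponding sum of $U$. For $N=2$, the Schrödinger equation is the coupled-mode equation of a periodic $L\times L$ array whose waveguide $(x,y)$ has attenuation $\Gamma(r_{xy})$ [2].

*Lifetimes and the Liouvillian gap.—* Let $\tau_N$ be the first time at which $\|e^{-iH_Nt}\|\le1/2$. By then every $N$-boson state has lost a pair with probability at least $3/4$. Let $\gamma_N$ be the smallest value of $-\operatorname{Im}E$ among the eigenvalues of $H_N$. Let $\Delta$ be the smallest nonzero decay rate in the spectrum of (1). Define

$$
z=\begin{cases}\alpha,&\alpha\le3,\\[2pt] 4-\dfrac1{\alpha-2},&\alpha>3.\end{cases}\tag{3}
$$

**Theorem.** The following hold for large $L$.

**(a)** For each fixed $N\ge3$, $\tau_N\asymp L^z$. The lower constant and the required size of $L$ may depend on $N$. For two bosons, $\tau_2\asymp L^z$ if $L$ is odd and $\tau_2\asymp L^\alpha$ if $L$ is even.

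**(b)** $\sum_{N\ge3}\tau_N\lesssim L^z$. For every initial state, the probability that three or more bosons remain at time $t$ is at most $2\exp[-t/(CL^z)]$.

**(c)** If $\alpha>3$, then $\Delta\asymp\gamma_2$. Both are of order $L^{-z}$ for odd $L$ and $L^{-\alpha}$ for even $L$.

The exponent has a simple heuristic reading. A pair with total momentum within $O(1/L)$ of $\pi$ has relative hopping $J\sim1/L$. Loss dominates hopping inside a blockade radius $R$, fixed by $R^{-\alpha}\sim J/R^2$. This radius acts as an imaginary scattering length and gives a rate $JR/L^3\sim L^{-z}$. The main task is to show that no many-boson state lives parametrically longer.

*From lifetimes to resolvents.—* Put $G(E)=(H_N-E)^{-1}$ and $M_N=\sup_{E\in\mathbb R}\|G(E)\|$. We use Wei's theorem [9]: an $m$-accretive operator $\mathcal A$ satisfies $\|e^{-t\mathcal A}\|\le e^{\pi/2-t/M}$, where $M=\sup_{E\in\mathbb R}\|(\mathcal A-iE)^{-1}\|$. It applies to $iH_N$. Conversely, $M_N\le\int_0^\infty\|e^{-iH_Nt}\|dt\le2\tau_N$. Hence

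$$
\tau_N\asymp M_N,\qquad 1/\gamma_N\le M_N\le1/\min V.\tag{4}
$$

Let $g_1,\dots,g_N$ be the gaps between successive bosons, so that $\sum_jg_j=L$. Convexity gives $V\gtrsim\sum_j(1+g_j)^{-\alpha}\ge N(1+L/N)^{-\alpha}$. For $N>2L$, counting pairs on the same site gives $V\gtrsim N^2/L$. Thus

$$
\tau_N\lesssim L^\alpha N^{-1-\alpha}\quad(N\le L),\qquad\sum_{N>L}\tau_N\lesssim1.\tag{5}
$$

This proves the upper bounds on the lifetimes and their sum for $\alpha\le3$, and on $\tau_2$ for even $L$.

For the remaining upper bounds, take $\alpha>3$ and $N\le L$. Set $s=z-3$, $\ell=L/N$ and $R=2\ell^{1/(\alpha-2)}$, so that

$$
R^{\alpha-2}\asymp\ell,\qquad R^{\alpha-3}\asymp\ell^s,\qquad R^{1-\alpha}\asymp\ell^{s-2},\qquad R^\alpha\lesssim\ell^3.\tag{6}
$$

For real $E$ and a bosonic wave function $\psi$, write $f=(H_N-E)\psi$ and $D=\langle\psi,V\psi\rangle$. Since $D\le\|\psi\|\|f\|$, the bound $\tau_N\lesssim T$ follows once we show

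$$
\|\psi\|^2\lesssim TD+T^2\|f\|^2.\tag{7}
$$

Choose a smooth function $0\le\theta\le1$ with $\theta(g)=0$ for $g\le R$, $\theta(g)=1$ for $g\ge2R$, and $|\theta^{(i)}|\lesssim R^{-i}$ for $i\le3$. Call a gap *short* if it is at most $2R+1$. A short gap implies $V\gtrsim R^{-\alpha}$.

Write $v_a=\sin k_a$ and $c_a=\cos k_a$. For any function $\chi$ of the positions,

$$
[H_0,\chi]\Phi=-\kappa\sum_a\big[2i(\nabla_a\chi)\,v_a\Phi+(\nabla_a^2\chi)\,c_a\Phi\big].\tag{8}
$$

Here $\nabla_a\chi=[\chi(x+e_a)-\chi(x-e_a)]/2$, and $\nabla_a^2$ is the second difference.

We will cut $\psi$ off inside the blockade radius and test the result with a virial operator. The method belongs to the family of positive-commutator estimates and of Hörmander's inequalities for compactly supported functions [10].

*Two bosons.—* At total momentum $K\in(-\pi,\pi]$, write $\psi=e^{iK(x_1+x_2)/2}u(g)$ with $0\le g=x_2-x_1\le L$. Away from the endpoints, $H_0=-2J\cos q$, where $q$ is conjugate to $g$ and $J=2\kappa\cos(K/2)$. For odd $L$ we have $J\gtrsim1/L$.

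Let $\chi=\theta(g)\theta(L-g)$, and extend $\Psi=\chi u$ by zero to $\mathbb Z$. Define

$$
p^2=\sin^2q+L^{-2},\qquad\beta=\frac{\sin q}{p^2},\qquad A=\tfrac12(g\beta+\beta g),\qquad\Phi=A\Psi.
$$

Then $i[H_0,A]=2J\sin^2q/p^2$. Since $|\hat\Psi(q)|^2\le L\|\Psi\|^2$, at most half the weight of $\Psi$ lies in $|\sin q|\le\epsilon/L$ for a small fixed $\epsilon$. Therefore

$$
J\|\Psi\|^2\lesssim|\langle\Phi,(H_0-E)\Psi\rangle|.
$$

The bounds $|p\beta|\le1$ and $|p\beta'|\lesssim L$ give $\|p\Phi\|\lesssim L\|\Psi\|$. Cauchy–Schwarz in $q$ gives $\sup|\Phi|^2\lesssim L\|p\Phi\|^2$. Moreover,

$$
\langle\Phi,(H_0-E)\Psi\rangle=\langle\chi\Phi,f-(\mathcal U-iV)u\rangle-\langle[H_0,\chi]\Phi,u\rangle.
$$

The commutator has the form (8), with $J$ in place of $\kappa$, and is supported on $O(R)$ sites with a short gap. Cauchy–Schwarz with weight $V$ yields

$$
J\|\Psi\|^2\lesssim L\|\Psi\|\Big\{D^{1/2}\big[J^2R^{\alpha-2}+J^2LR^{\alpha-3}+LR^{1-\alpha}\big]^{1/2}+L\|f\|\Big\}.
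$$

By (6), $\|\Psi\|^2\lesssim L^zD+L^6\|f\|^2$. The part of $u$ removed by $\chi$ has squared norm $\lesssim R^\alpha D$. This proves (7) with $T=L^z$, so $\tau_2\lesssim L^z$ for odd $L$.

*Beyond two bosons.—* We now prove that, for all $3\le n\le N\le L$,

$$
\tau_N\lesssim L^2\ell\,\sqrt{N/n}\;(\ell^s+n^2).\tag{9}
$$

The free parameter $n$ is the size of the blocks within which we apply Girardeau's boson–fermion mapping [11].

**Step 1: ordered coordinates.** Lift $\psi$ to $X=\mathbb Z^N/\mathbb Z(L,\dots,L)$, and set $x_{a+N}=x_a+L$ and $g_j=x_{j+1}-x_j$. Let $\Omega\subset X$ be the set where all $g_j\ge1$. Its wall $\partial_j\Omega$ consists of the points with $g_j=0$ and all other gaps positive.

Scale the bosonic norm so that configurations without coincidences contribute $\sum_\Omega|\psi|^2$. The sum of $|\psi|^2$ over all walls then counts configurations with one double occupancy twice. Define

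$$
D_j=\sum_\Omega g_j^{-\alpha}|\psi|^2+\sum_{\partial_j\Omega}|\psi|^2.
$$

We have $\sum_jD_j\lesssim D$, and cyclic relabelling shows that all $D_j$ are equal. Hence $D_j\lesssim D/N$.

On $\Omega$ we also have $V\lesssim\sum_jg_j^{-\alpha}$. To see this, apply $(g_j+\dots+g_{j+i-1})^{-\alpha}\le i^{-\alpha-1}\sum_{l=j}^{j+i-1}g_l^{-\alpha}$ to the shorter arc joining each pair, and sum over $j$ and $i$.

Split the labels into $m=\lfloor N/n\rfloor$ consecutive blocks with sizes in $[n,2n)$. Let $B^+$ be the block after $B$, with labels continued periodically. Call the gap $g_j$ *inner* if $j$ and $j+1$ lie in the same block, and *outer* otherwise. The gap $g_N$ is always outer.

Let $\mathfrak S$ be the group of permutations within blocks. Squared norms and inner products on $X$ will include a factor $|\mathfrak S|^{-1}$. Put $\chi=\prod_{j\,\mathrm{outer}}\theta(g_j)$. Let $\Psi$ be the $\mathfrak S$-antisymmetric function that equals $\chi\psi$ on $\Omega$ and vanishes outside $\mathfrak S\Omega$. As before,

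$$
\|\psi\|^2\lesssim\|\Psi\|^2+R^\alpha D.\tag{10}
$$

**Step 2: the virial operator.** Let $\sum_e$ stand for $n^{-2}\sum_B\sum_{a\in B}\sum_{b\in B\cup B^+}$. For $e=(a,b)$, put $Y_e=x_b-x_a$, $d_e=v_b-v_a$ and $\partial_e=\partial_{k_b}-\partial_{k_a}$. With $\lambda=1/\ell$ and $\mu=\lambda/\sqrt m$, define

$$
S=\sum_ed_e^2,\qquad w^2=S+\frac{\mu^2}n\sum_ac_a^2+m\lambda^4,\qquad\beta_e=\frac{d_e}{w^2},\qquad A=\frac12\sum_e(Y_e\beta_e+\beta_eY_e).
$$

The operator $A$ commutes with $\mathfrak S$. Since $i[H_0,Y_e]=2\kappa d_e$, we have $i[H_0,A]=2\kappa S/w^2$. The antisymmetric function $\Phi=A\Psi$ therefore satisfies

$$
\kappa\langle\Psi,Sw^{-2}\Psi\rangle\le|\langle\Phi,(H_0-E)\Psi\rangle|.\tag{11}
$$

We claim that

$$
\|w\Phi\|\lesssim L\|\Psi\|.\tag{12}
$$

Write $\Phi=\sum_e\beta_eY_e\Psi+\frac i2(\sum_e\partial_e\beta_e)\Psi$. On the support of $\Psi$, the spatial extents of the sets $B\cup B^+$ add up to at most $2L$. Thus $\sum_eY_e^2\lesssim L^2$, and Cauchy–Schwarz in $e$ bounds the first term.

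For the second term,

$$
\Big|\sum_e\partial_ed_e\Big|\lesssim\frac1n\sum_a|c_a|\lesssim\frac{\sqrt m}{\mu}\,w\le Lw.
$$

Also $|\partial_{k_a}w^2|\lesssim|c_a|w$, which gives $|\sum_ed_e\partial_ew^2|\lesssim w^3/\mu\le Lw^3$. Hence $w|\sum_e\partial_e\beta_e|\lesssim L$, and (12) follows.

**Step 3: the Pauli principle makes the commutator positive.** We show that

$$
\langle\Psi,Sw^{-2}\Psi\rangle\gtrsim\|\Psi\|^2.\tag{13}
$$

Let $\delta$ be the distance on the circle from $k$ to $\{k',\pi-k'\}$. The product formula for a difference of sines gives

$$
|\sin k-\sin k'|\gtrsim\delta(\delta+|\cos k'|)\ge\delta|\cos k|.\tag{14}
$$

Consider momenta for which $S\le\epsilon^2w^2$, with $\epsilon$ small. Let $S_B$ be the contribution of $B$ to $S$, and let $C_B$ be the mean of $c_a^2$ over $B$. From $|c_a^2-c_b^2|\le2|v_a-v_b|$ we get $|C_B-C_{B^+}|\lesssim\sqrt{S_B}$. Hence $\max C_B-\min C_B\lesssim\sqrt{mS}$.

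Inserting this in $w^2$ and using $\lambda^2\sqrt{mS}\le S+m\lambda^4$, we obtain $S\lesssim\epsilon^2(\lambda^2\min C_B+m\lambda^4)$. At least three quarters of the blocks therefore obey

$$
S_B\lesssim\epsilon^2(\lambda^2C_B+\lambda^4).
$$

In such a block, choose $a$ so that the mean of $(v_b-v_a)^2$ over $b\in B$ is $\lesssim S_B$. Then $|C_B-c_a^2|\lesssim\sqrt{S_B}$, and so $S_B\lesssim\epsilon^2(\lambda^2c_a^2+\lambda^4)$.

By Markov's inequality and (14), more than nine tenths of the momenta in $B$ lie within $O(\sqrt\epsilon\lambda)$ of $k_a$ or of $\pi-k_a$. There are at least three such momenta, so at least two share a window. The block thus contains at least $n^2/C$ pairs of distinct labels whose momenta differ by at most $\eta=C\sqrt\epsilon\lambda$. Let $\Pi_B$ project onto this last event.

Let $Q_B$ project onto configurations in which $B$ has spatial diameter at most $4L/m$. We bound $\|\Pi_BQ_B\|$ on antisymmetric functions. The number of close momentum pairs depends only on momentum differences. It therefore conserves $\sum_{a\in B}x_a$ and all coordinates outside $B$. Fixing these, we may assume that the fermions of $B$ occupy a fixed interval of $\nu\lesssim n\ell$ sites.

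Let $N_I$ count their momenta in an arc $I$. Compressed to that interval, the one-body projection onto $I$ has trace $\nu|I|/2\pi$. This bounds $\langle N_I\rangle$ in every fermionic state supported there. Applying the bound after annihilating one fermion with momentum in $I$ gives

$$
\langle N_I(N_I-1)\rangle\le\frac{\nu|I|}{2\pi}\langle N_I\rangle.
$$

Cover the circle by arcs of length $2\eta$ with bounded overlap, so that every close pair lies in some arc. The expected number of close pairs is then $\lesssim n\nu\eta\lesssim\sqrt\epsilon\,n^2$. Hence $\|\Pi_BQ_B\|^2\lesssim\sqrt\epsilon$, and

$$
\Pi_B+Q_B\le1+C\epsilon^{1/4}.
$$

On the support of $\Psi$, at least three quarters of the $Q_B$ equal one. Let $P$ be the probability of $S\le\epsilon^2w^2$ in the normalised state $\Psi$. Averaging the last inequality over $B$ gives $\frac34P+\frac34\le1+C\epsilon^{1/4}$. Thus $P\le1/2$ for a fixed small $\epsilon$, which proves (13).

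**Step 4: restriction to a wall.** For distinct labels $a,a'$, put

$$
p_{aa'}^2=(v_a-v_{a'})^2+\mu^2c_a^2+\lambda^4.
$$

Let $\Sigma\subset X$ be a surface $x_a=h(x)$, where $h$ involves neither $x_a$ nor $x_{a'}$. Every $u\in\ell^2(X)$ satisfies

$$
\|u\|_\Sigma^2\lesssim\frac{\|p_{aa'}u\|^2}{\mu\lambda^2},\qquad\|c_au\|_\Sigma^2\lesssim\frac{\|p_{aa'}u\|^2}{\mu}.\tag{15}
$$

To prove this, choose a fundamental domain for $X$ using a third coordinate. Fourier transform in $x_a$ and $x_{a'}$, and apply Cauchy–Schwarz in $k_a$. The required integrals are

$$
\int\frac{dk}{\mu^2\cos^2k+\lambda^4}\lesssim\frac1{\mu\lambda^2},\qquad
\int\frac{\cos^2k\,dk}{(\sin k-\sin k')^2+\mu^2\cos^2k}\lesssim\int\frac{d\delta}{\delta^2+\mu^2}\lesssim\frac1\mu,
$$

where the second uses (14).

Define $P_B^2=\|p_{aa'}\Phi\|^2+\|(v_b-v_a)\Phi\|^2$, for distinct $a,a'\in B$ and $b\in B^+$ with $b\not\equiv a$ modulo $N$. By antisymmetry this does not depend on the chosen labels, and $\sum_BP_B^2\lesssim\|w\Phi\|^2$.

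*Inner gaps.* Take distinct $a,b\in B$. On $x_b=x_a$, antisymmetry gives

$$
\Phi(x)=0,\qquad\Phi(x+e_b)=\big[c_b+\tfrac i2(v_b-v_a)\big]\Phi(x).
$$

Iterate the identity $\Phi(x+e_b)=2c_b\Phi(x)-\Phi(x-e_b)$, and apply (15) with a third label of $B$ as reference. This gives $\|\Phi\|^2_{x_b=x_a+r}\lesssim r^2P_B^2/\mu$. Summing over pairs and using $\sum_rr^{2-\alpha}<\infty$, we find

$$
\sum_{j\,\mathrm{inner}}\sum_\Omega g_j^{-\alpha}|\Phi|^2\lesssim\frac{n^2}\mu\|w\Phi\|^2.\tag{16}
$$

*Outer gaps.* Let $j$ be the last label of $B$. Consider the permutations in $\mathfrak S$ that fix $j$ and do not assign the lowest coordinate of $B^+$ to the label $j-1$. The second condition matters only when $m=1$. There are at least $|\mathfrak S|/(4n)$ such permutations.

They preserve $|\Phi|$ and $|c_j\Phi|$. They map $\Omega\cap\{g_j=r\}$ onto disjoint subsets of the surface

$$
x_j=\min\{x_b:\ b\in B^+,\ b\not\equiv j,\,j-1\}-r.
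$$

Equation (15), with $a=j$ and $a'=j-1$, now gives

$$
\sum_{\Omega,\,g_j=r}|\Phi|^2\lesssim\frac{nP_B^2}{\mu\lambda^2},\qquad\sum_{\Omega,\,g_j=r}|c_j\Phi|^2\lesssim\frac{nP_B^2}\mu.\tag{17}
$$

The mirror argument bounds $c_{j+1}\Phi$ in terms of $P_{B^+}$. Using the permutations that fix both $j$ and $j+1$, we also have

$$
\sum_\Omega|(v_{j+1}-v_j)\Phi|^2\lesssim n^2P_B^2.\tag{18}
$$

**Step 5: closing the estimate.** The function $\chi\Phi$ vanishes on every wall of $\Omega$: on inner walls by antisymmetry, and on outer walls because of $\chi$. Summation by parts gives

$$
\langle\Phi,(H_0-E)\Psi\rangle=\sum_{x\in\Omega}\chi\bar\Phi\Big[f-(\mathcal U-iV)\psi+\kappa\sum_{y\sim x,\;y\notin\Omega}\psi(y)\Big]-\sum_\Omega\overline{[H_0,\chi]\Phi}\;\psi.\tag{19}
$$

Here $y\sim x$ denotes neighbours in $X$. The terms with $y\notin\Omega$ occur only when an inner gap equals one.

No particle borders two outer gaps. Equation (8) therefore gives

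$$
|[H_0,\chi]\Phi|\lesssim\sum_{j\,\mathrm{outer}}\mathbf 1_{g_j\,\mathrm{short}}\Big(\frac{|(v_{j+1}-v_j)\Phi|}R+\frac{|c_j\Phi|+|c_{j+1}\Phi|}{R^2}\Big).
$$

Use $V\lesssim\sum_jg_j^{-\alpha}$ in (19), and apply Cauchy–Schwarz gap by gap against $D_j$. By (16), the inner gaps contribute $\lesssim(n^2D/\mu)^{1/2}\|w\Phi\|$.

The outer gaps satisfy $\sum_{j\,\mathrm{outer}}D_j\lesssim D/n$, and $g_j\ge R$ on the support of $\chi$. By (17), (18) and (6), they contribute at most a constant times

$$
\Big(\frac Dn\Big)^{1/2}\Big[\frac{nR^{1-\alpha}}{\mu\lambda^2}+\frac{nR^{\alpha-3}}\mu+n^2R^{\alpha-2}\Big]^{1/2}\|w\Phi\|\lesssim\Big[\frac{(\ell^s+n^2)D}\mu\Big]^{1/2}\|w\Phi\|.
$$

The term containing $f$ is at most $\ell^2\|f\|\|w\Phi\|$, since $w\ge\lambda^2$. Combining these bounds with (10)–(13) yields

$$
\|\psi\|^2\lesssim\frac{L^2(\ell^s+n^2)}\mu D+L^2\ell^4\|f\|^2.
$$

This is (7) with $T=L^2(\ell^s+n^2)/\mu$, and it proves (9).

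**Step 6: summing over particle numbers.** If $\alpha>4$, then $s>1/2$. Taking $n=3$ in (9) gives $\tau_N\lesssim L^zN^{-1/2-s}$, which is summable in $N$.

If $3<\alpha\le4$, take $n=N$ and combine (9) with (5):

$$
\tau_N\lesssim L^zN^{-1-s}+\min\{L^3N,\;L^\alpha N^{-1-\alpha}\}.
$$

The minimum sums to $O(L^{3+2(\alpha-3)/(\alpha+2)})$. This is $O(L^z)$, because $2/(\alpha+2)\le1/(\alpha-2)$ in this range. Together with (5), we obtain $\sum_{N\ge3}\tau_N\lesssim L^z$ for every $\alpha>0$.

We now restore the quantum jumps. The $N$-boson block $\rho_N$ of the density matrix evolves under $H_N$, with a positive source from $\rho_{N+2}$. The total weight that ever enters this block, including its initial weight, is at most one. Hence

$$
\int_0^\infty\operatorname{tr}\rho_N\,dt\le\int_0^\infty\|e^{-iH_Nt}\|^2dt\le2\tau_N.
$$

The probability of having three or more bosons is nonincreasing, so it is at most $1/2$ at time $4\sum_{N\ge3}\tau_N$. These blocks evolve independently of the lower ones, and iteration completes the proof of (b).

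*Long-lived states and dissipation-induced correlations.—* Fix $N\ge2$. In this section constants may depend on $N$. Keep $R$ as above for $\alpha>3$, and take $R=L/(4N)$ for $\alpha\le3$.

Choose momenta $k_a=k_0+2\pi a/L$ with $e^{ik_0L}=(-1)^{N-1}$ and $0<\pi/2-k_N\le2\pi/L$. On $\Omega$, set

$$
F=\det[e^{ik_ax_b}],\qquad\chi=\prod_{j=1}^N\theta(g_j),\qquad\varphi=\chi F,\qquad E=-2\kappa\sum_a\cos k_a.
$$

The function $\varphi$ is invariant under cyclic relabelling, so it defines a bosonic state. Since $|F|=\prod_{a<b}|2\sin[\pi(x_a-x_b)/L]|$, we have $\|\varphi\|^2\asymp L^N$.

The residual $(H_0-E)\varphi=[H_0,\chi]F$ is supported where some gap is short. We claim that it is $O(R^{-1}L^{-2})$. Apart from the phase $e^{i\pi\sum_ax_a/2}$, both $F$ and $Lc_aF$ are functions of $x/L$ with bounded derivatives. Write $v_a=1+(v_a-1)$ in (8). There are three contributions.

- We have $|(v_a-1)F|\lesssim L^{-2}$ and $|\nabla_a\chi|\lesssim R^{-1}$.
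- The sum $\sum_a\nabla_a\chi$ vanishes unless two adjacent gaps are short. In that case it is $O(R^{-3})$, by translation invariance and Taylor's formula, while $|F|\lesssim(R/L)^3$.
- At an isolated short gap, $\nabla_j^2\chi=\nabla_{j+1}^2\chi$. The function $(c_j+c_{j+1})F$ vanishes at $g_j=0$, so it is $O(R/L^2)$. In a run of several short gaps, each $c_aF$ is $O(R/L^2)$, because it vanishes when two of the other particles coincide.

This proves the claim. There are $O(RL^{N-1})$ configurations with a short gap, and $|F|\lesssim g_j/L$ for every $j$. Therefore

$$
\frac{\|V^{-1/2}(H_N-E)\varphi\|^2}{\|\varphi\|^2}\lesssim\frac{R^{\alpha-1}}{L^5}+\frac1{L^3}\sum_{R\le g\le L}g^{2-\alpha}\lesssim L^{-z}.\tag{20}
$$

The identity $G-G^\dagger=2iGVG^\dagger$ implies $\|GV^{1/2}\|^2\le\|G\|$. Hence (20) gives $\|G(E)\|\gtrsim L^z$, and $\tau_N\gtrsim L^z$ by (4).

For even $L$, the state $\sum_x(-1)^xa_x^\dagger a_{x+r}^\dagger|0\rangle$ with $r=L/2-1$ is annihilated by $H_0$. It is an eigenstate of $H_2$ with decay rate $\Gamma(r)\asymp L^{-\alpha}$. This completes (a).

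We turn to (c), so let $\alpha>3$. The Liouvillian is triangular in particle number. Its eigenvalues are $-i(E'-\bar E'')$, with $E'$ and $E''$ eigenvalues of the operators $H_N$ [6,12]. Thus $\Delta=\min_{2\le N\le N_{\max}}\gamma_N$.

For even $L$, the eigenstate above and $\gamma_N\ge\min V\gtrsim L^{-\alpha}$ prove (c). For odd $L$, our upper bounds and (4) give $\gamma_N\gtrsim L^{-z}$ for all $N\ge2$. It remains to show $\gamma_2\lesssim L^{-z}$. This needs an argument, because $H_2$ is not normal.

Restrict $H_2$ to the momentum sector of the two-boson state $\varphi$, and call its eigenvalues $E_i$. Here $J\asymp1/L$ and $|E+2J|\lesssim L^{-3}$. The operator $Z=H_0+2J$ has eigenvalues $2J(1-\cos q)$, with $q$ an odd multiple of $\pi/L$. So $Z>0$ and $\operatorname{tr}Z^{-1}\lesssim L^3$.

By (2), there is a fixed $\vartheta\in(0,\pi/2)$ such that $\operatorname{Re}[e^{i\vartheta}(H_2+2J)]\ge Z\cos\vartheta$. Hence $\|Z^{1/2}(H_2+2J)^{-1}Z^{1/2}\|\lesssim1$, and $(H_2+2J)^{-1}$ has trace norm $O(L^3)$. Weyl's inequality gives $\sum_i|E_i+2J|^{-1}\lesssim L^3$. It follows that

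$$
\sum_i\frac1{|E_i-E|}\le\Big(1+\frac{|E+2J|}{\gamma_2}\Big)\sum_i\frac1{|E_i+2J|}\lesssim L^3+\frac1{\gamma_2}.
$$

Following Davies and Simon [13], put $G(E)$ in Schur triangular form. Its strictly upper entries are those of $2i\operatorname{Im}G$, and $\operatorname{Im}G\ge0$. Their Hilbert–Schmidt norm is therefore at most $2\operatorname{tr}\operatorname{Im}G$. This gives $\|G(E)\|\le3\sum_i|E_i-E|^{-1}$, so

$$
L^z\lesssim L^3+1/\gamma_2.
$$

Since $z>3$, we conclude that $\gamma_2\lesssim L^{-z}$. The theorem is proved.

These slow modes are strongly antibunched. A normalised eigenmode with decay rate $\gamma$ has $\langle V\rangle=\gamma$. If $\alpha>3$ and $\gamma\lesssim L^{-z}$, the probability of finding two bosons within distance $r\ge1$ is therefore at most of order

$$
r^\alpha L^{-z}\asymp(r/L)^3\,(r/R)^{\alpha-3},\qquad R\asymp L^{1/(\alpha-2)}.
$$

The fermionised state $F$ gives only the factor $(r/L)^3$. Long-range loss thus suppresses close pairs beyond fermionisation, over a distance that grows with the system. For two bosons this appears as a widening dark band along the diagonal of the array.

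*Discussion.—* We have shown that the two-boson waveguide array gives the longest time scale of the full many-boson master equation with power-law pair loss, up to a constant factor. For $\alpha>3$ the exponent varies continuously with the range of the loss; for example, $z=15/4$ for an $r^{-6}$ tail. As $\alpha\to\infty$, $z$ tends to $4$, rather than to the on-site two-boson value $5$ of Ref. [5]. The relevant momentum sector is a single chain with coupling $J$ and graded attenuation, so observing it does not require a toroidal array.

The theorem concerns rings and does not determine prefactors. Part (c) is proved only for $\alpha>3$. Part (a) also limits the decay of a gas: if $\langle N\rangle_t\le C(1+Lt^{-p})$ holds for all sizes and initial states, then $p\le1/z$. This follows by taking a large fixed $N$ and a time $t\asymp L^z$ below $\tau_N$. Whether $p=1/z$ is attained in the thermodynamic limit for $\alpha>3$ remains open.

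**References**

[1] D. O. Krimer and R. Khomeriki, Phys. Rev. A **84**, 041807(R) (2011); G. Corrielli *et al.*, Nat. Commun. **4**, 1555 (2013).

[2] A. Rai, C. Lee, C. Noh and D. G. Angelakis, arXiv:1410.0294.

[3] N. Syassen *et al.*, Science **320**, 1329 (2008); J. J. García-Ripoll *et al.*, New J. Phys. **11**, 013053 (2009).

[4] D. Rossini *et al.*, Phys. Rev. A **103**, L060201 (2021); H. Hosseinabadi and R. Moessner, arXiv:2609.09305 and arXiv:2612.02593.

[5] A. Marché, H. Yoshida, A. Nardin, H. Katsura and L. Mazza, Phys. Rev. A **110**, 033321 (2024).

[6] M. Nakagawa, N. Kawakami and M. Ueda, Phys. Rev. Lett. **126**, 110404 (2021).

[7] C. Ates, B. Olmos, W. Li and I. Lesanovsky, arXiv:1207.6291; B. Everest, M. R. Hush and I. Lesanovsky, arXiv:1406.6097.

[8] J. Despres, L. Mazza and M. Schirò, arXiv:2502.09008.

[9] D. Wei, Sci. China Math. **64**, 507 (2021); see also B. Helffer and J. Sjöstrand, arXiv:2103.06792.

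[10] E. Mourre, Commun. Math. Phys. **78**, 391 (1981); L. Hörmander, Acta Math. **94**, 161 (1955).

[11] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[12] J. M. Torres, Phys. Rev. A **89**, 052133 (2014).

[13] E. B. Davies and B. Simon, arXiv:math/0603098.
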